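\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RP}{{\bf R}^+}
\newcommand{\CC}{{\bf C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{{\bar q}}
\begin{document}
\title{Volterra Integral Operators with Degenerate Kernels and Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for a Volterra operator with kernel $\sum_{k=1}^N a_k(x)b_k(t)$ to be bounded from a weighted $L_p$ to a weighted $L_q$ on $(0,+\infty)$. It covers all $1\le p\le\infty$, $0<q\le\infty$ and requires no sign, doubling or regularity conditions. The norm of the operator is estimated by the norms of its off-diagonal blocks. For $1<p=q<\infty$ the best constant in this estimate is $Np^{1/p}p'^{1/p'}$, and for all $p,q$ we find its order of growth in $N$. For kernels $\sum a_k(x)t^k$ we determine exactly the weights for which boundedness of the sum forces boundedness of every term. As an application we describe the pointwise multipliers between weighted Sobolev spaces on $(0,+\infty)$.
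\end{abstract}

\section*{Introduction}

We are concerned with the problem of finding all weights $u,v$ on $\RP=(0,\infty)$ for which
\begin{equation}\tag{1}\label{main}
\Big\|v(x)\int_0^xA(x,t)f(t)\,dt\Big\|_{L_q(\RP)}\le C\|uf\|_{L_p(\RP)} .
\end{equation}
For $A=1$ the answer is classical; see \cite{Mu,Br} for $p\le q$, \cite{Saw} for $q<p$, and \cite{KMP} for the history. For nonnegative kernels, criteria are known in Oinarov's classes, which are defined by relations between the values of the kernel at different points \cite{O1,O2,OTK}.

Kernels of variable sign were taken up by Rychkov \cite{R1}. He considered $A(x,t)=\sum_{k=0}^na_k(x)t^k$ and $p=q=2$, and proved that if $u^{-2}$ is doubling, then \eqref{main} splits into $n+1$ Hardy inequalities, one for each term. In \cite{R2} he extended this to $1<p\le q\le\infty$ and required only that $\int_0^r t^{(n-1)p'}u^{-p'}dt$ be a doubling function of $r$. To our knowledge this is the strongest earlier result for such kernels. It gives no criterion when splitting fails, as it does for $u=e^{-x}$, and it does not treat $q<p$. The description of multipliers for the weight $e^{-x}$ is posed as an open problem in both papers.

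In Section 1 we characterize \eqref{main} for every degenerate kernel, all weights, and all $1\le p\le\infty$, $0<q\le\infty$, with the optimal dependence on the number of terms. For $p<q$ the criterion follows from the argument of Christ and Kiselev \cite{CK}, so the substance of the result lies in the range $q\le p$. We also show that the condition of \cite{R2} is necessary and sufficient for splitting, for all these exponents.

Section 2 contains the application to multipliers, including the weight $e^{-x}$. The lemmas are in Section 3 and the proofs of the theorems in Sections 4 and 5.

\section{Weighted estimates of integral operators}

Throughout, functions are measurable and complex-valued, weights are positive and finite a.e., and
$$
1\le p\le\infty,\qquad 0<q\le\infty,\qquad \bq=\min(q,1),\qquad \frac1s=\max\Big(\frac1q-\frac1p,\,0\Big).
$$
The space $L_{p,u}$ has the norm $\|uf\|_p$. We consider the operator
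\begin{equation}\label{deg}
(\cA f)(x)=\int_0^xA(x,t)f(t)\,dt,\qquad A(x,t)=\sum_{k=1}^Na_k(x)b_k(t),
\end{equation}
and call $A$ a degenerate kernel of order $N$. Put
$$
K(x,t)=\frac{v(x)A(x,t)}{u(t)},\qquad (Tf)(x)=\int_0^xK(x,t)f(t)\,dt .
$$
So that the integrals converge, we assume that $K(x,\cdot)\in L_{p'}(0,x)$ for a.e.\ $x$. The best constant in \eqref{main} is the norm $\|T\|$ of $T:L_p\to L_q$.

For intervals $I,J$ we write $I<J$ if $I$ lies to the left of $J$. In this case we define the block $T_{J,I}=\chi_JT\chi_I$ and the mixed norm
$$
S(J,I)=\big\|\,\|K(x,\cdot)\|_{L_{p'}(I)}\big\|_{L_q(J)} .
$$
A \emph{chain} is a finite sequence of intervals $\Delta_j=(r_{j-1},r_j)$ with $0\le r_0<r_1<\dots\le\infty$. Taking suprema over all chains, we set
$$
\cB=\sup\big\|\big(\|T_{\Delta_{j+1},\Delta_j}\|\big)_j\big\|_{\ell_s},\qquad
\cS=\sup\big\|\big(S(\Delta_{j+1},\Delta_j)\big)_j\big\|_{\ell_s}.
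$$
If $p\le q$, then $s=\infty$ and these quantities are simply
$$
\cB=\sup_{r>0}\|T_{(r,\infty),(0,r)}\|,\qquad
\cS=\sup_{r>0}\Big(\int_r^\infty\Big(\int_0^r|K(x,t)|^{p'}dt\Big)^{q/p'}dx\Big)^{1/q},
$$
with the usual changes for infinite exponents. Our main result is the following.

\begin{theorem}\label{T1}
Let $A$ be a degenerate kernel of order $N$. Inequality \eqref{main} holds if and only if $\cS<\infty$. Moreover,
\begin{equation}\label{est}
2^{1-1/\bq}\,\cB\le\|T\|\le C_{\bq}\,N^{1/\bq}\,\cB,\qquad \cB\le\cS\le N^{1/\bq}\,\cB,
\end{equation}
where $C_\bq$ depends only on $\bq$. If \eqref{main} holds for $A$, it also holds for $|A|$.
\end{theorem}

For $N=1$ this is the Muckenhoupt--Bradley condition when $p\le q$, and a discrete condition of Sawyer's type when $q<p$. For the operators of \cite{R1} the criterion reads
\begin{equation}\label{two}
\sup_{r>0}\int_r^\infty\!\!\int_0^r\Big|\sum_{k=0}^na_k(x)t^k\Big|^2\,\frac{v^2(x)}{u^2(t)}\,dt\,dx<\infty .
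\end{equation}
The condition found in \cite{R1} for doubling weights is what remains of \eqref{two} when the square is expanded and the cross terms are dropped.

Let $C(N,p,q)$ be the least constant such that $\|T\|\le C(N,p,q)\,\cB$ for all weights and all degenerate kernels of order $N$.

\begin{theorem}\label{T2}
{\rm(i)} If $1<p<\infty$, then $C(N,p,p)=Np^{1/p}p'^{1/p'}$. Also $C(N,1,1)=C(N,\infty,\infty)=1$.

{\rm(ii)} If $q<p$, then $c_{p,q}N^{1/\bq}\le C(N,p,q)\le C_\bq N^{1/\bq}$ with $c_{p,q}>0$.

{\rm(iii)} If $p<q$, then $1\le C(N,p,q)\le(2^{1/p-1/q}-1)^{-1}$.

\noindent The orders of growth in $N$ in {\rm(i)} and {\rm(ii)} do not change if only kernels of the form $\sum_{k=0}^{N-1}a_k(x)t^k$ are admitted.
\end{theorem}

We do not know the exact constant for general $p\ne q$. For $q<p$ we also do not know how to replace the supremum over chains by a single integral, except in the situation of Theorem \ref{T3} below.

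\begin{remark}\label{R1}
For $p=q=2$ the proof gives $\|T\|\le2\sup_r\sum_k\sigma_k(r)$, where $\sigma_k(r)$ are the singular values of $T_{(r,\infty),(0,r)}$. For convolution kernels this is a well-known bound of systems theory \cite{Gl,GCP}. That bound is the model for Lemma \ref{L2}, and our extremal example, a sum of exponentials with widely separated rates, is familiar from the same theory. For time-varying systems compare \cite{SR}, where the bounds depend on how the $\sigma_k(r)$ vary with $r$. A related $L_2$ criterion of testing type is the matrix Carleson embedding theorem \cite{CT}.
\end{remark}

We turn to kernels that are polynomials in $t$:
\begin{equation}\label{poly}
\cA=\sum_{k=0}^n\cA_k,\qquad(\cA_kf)(x)=a_k(x)\int_0^xt^kf(t)\,dt,\qquad n\ge1 .
\end{equation}
As in \cite{R1}, we say that $\cA$ \emph{splits} if boundedness of $\cA:L_{p,u}\to L_{q,v}$ implies that of all the $\cA_k$. Put $U_k(r)=\|t^ku^{-1}\|_{L_{p'}(0,r)}$.

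\begin{theorem}\label{T3}
Fix $n,p,q,u,v$, and let $U_0(r)<\infty$ for all $r>0$.

{\rm(a)} Every operator \eqref{poly} splits if and only if
\begin{equation}\label{dbl}
D=\sup_{r>0}\frac{U_{n-1}(2r)}{U_{n-1}(r)}<\infty .
\end{equation}
In that case $\|\cA_k\|\le C(n,D,q)\|\cA\|$ for all $k$.

{\rm(b)} Every operator \eqref{poly} with $a_kv\in L_q(0,r)$ for all $r>0$ and $k\le n-1$ splits if and only if $\sup_{r>1}U_{n-1}(2r)/U_{n-1}(r)<\infty$.
\end{theorem}

\begin{remark}
Sufficiency in (a) for $1<p\le q\le\infty$ is Theorem 2.1 of \cite{R2}. From \cite{R1,R2} we also take the use of test functions with vanishing moments and the induction on $n$. The necessity, and the cases $q<p$ and $p=1$, are new. The doubling classes $B_\delta$ of \cite{R1} fall under (a) for $\delta=0$ and under (b) for $\delta>0$.
\end{remark}

\section{Pointwise multipliers in weighted Sobolev spaces}

In this section $1\le p,q\le\infty$, $1\le m\le l$, and $u^{-1}\in L_{p'}(0,r)$, $v^{-1}\in L_{q'}(0,r)$ for all $r>0$. The space $W^l_{p,u}$ consists of the functions $f$ such that $f^{(l-1)}$ is absolutely continuous on every $[0,r]$ and
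$$
\sum_{k<l}|f^{(k)}(0)|+\|uf^{(l)}\|_p<\infty .
$$
A function $\varphi$ is a multiplier from $W^l_{p,u}$ to $W^m_{q,v}$ if $\varphi f\in W^m_{q,v}$ for all $f\in W^l_{p,u}$. In \cite{R1,R2} the multipliers were described under growth or doubling conditions on $u$. No such condition is needed.

\begin{theorem}\label{T4}
A function $\varphi$ is a multiplier from $W^l_{p,u}$ to $W^m_{q,v}$ if and only if

{\rm(a)} $\varphi x^k\in W^m_{q,v}$ for $k=0,\dots,l-1$;

{\rm(b)} $\cS<\infty$ for the kernel $A(x,t)=\partial_x^m\big[\varphi(x)(x-t)^{l-1}\big]$;

{\rm(c)} in the case $m=l$: $\varphi vu^{-1}\in L_s(\RP)$ if $q\le p$, and $\varphi=0$ if $p<q$.
\end{theorem}

The problem stated at the end of Section 2 of \cite{R2} is the case $p=2$ of the next assertion.

\begin{assertion}\label{A1}
A function $\varphi$ is a multiplier from $W^l_{p,e^{-x}}$ to itself if and only if $\varphi^{(l-1)}$ is absolutely continuous on every $[0,r]$ and
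\begin{equation}\label{uloc}
\sup_{r\ge0}\sum_{j=0}^l\|\varphi^{(j)}\|_{L_p(r,r+1)}<\infty .
\end{equation}
\end{assertion}

\section{Auxiliary results}

When working with $K$ we absorb the weights into the coefficients and write $K(x,t)=a(x)\cdot b(t)$, where $a,b$ take values in $\CC^N$ and the dot is the bilinear product.

\begin{lemma}\label{L1}
Let $I<J$. There are sets $X\subset J$, $Y\subset I$ of full measure and a representation $K(x,t)=\sum_k\alpha_k(x)\beta_k(t)$ on $X\times Y$, with at most $N$ terms, such that $\|\beta_k\|_{L_{p'}(I)}=1$ and $\|\alpha_k\|_{L_q(J)}\le\|T_{J,I}\|$. Consequently
\begin{equation}\label{mixed}
\|T_{J,I}\|\le S(J,I)\le N^{1/\bq}\|T_{J,I}\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=\{c\in\CC^N: c\cdot b\in L_{p'}(I)\}$ and $X=\{x\in J:a(x)\in V\}$. Then $X$ has full measure in $J$. The subspace $E=\{c\cdot b:c\in V\}$ of $L_{p'}(I)$ has dimension at most $N$. By Auerbach's lemma it has a basis of unit vectors $\beta_k$ whose coordinate functionals $\lambda_k$ have norm one. The identity $c\cdot b(t)=\sum_k\lambda_k(c\cdot b)\beta_k(t)$ is linear in $c$, so it holds for all $c\in V$ outside a single null set of $t$. Put $\alpha_k(x)=\lambda_k(K(x,\cdot))$.

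The unit ball of $L_p(I)$ norms $E$, so its image is dense in the unit ball of $E^*$. Hence $\alpha_k$ is a pointwise limit on $X$ of functions $T_{J,I}f$ with $\|f\|_p\le1$, and Fatou's lemma gives the bound for $\alpha_k$. Finally, \eqref{mixed} follows from H\"older's inequality and from $\|K(x,\cdot)\|_{L_{p'}(I)}\le\sum_k|\alpha_k(x)|$.
\end{proof}

The next lemma gives the exact constant for $p=q$. The triangle $t<x$ is foliated by curves, each of which stays inside one block $t<r<x$.

\begin{lemma}\label{L2}
Let $1<p=q<\infty$. Suppose that for each $r>0$ we have $K=\sum_k\alpha_k\beta_k$ on a product of sets of full measure in $(r,\infty)$ and $(0,r)$, where the factors may depend on $r$ and
$$
\sum_k\|\alpha_k\|_{L_p(r,\infty)}\|\beta_k\|_{L_{p'}(0,r)}\le\nu .
$$
Then $\|T\|\le p^{1/p}p'^{1/p'}\nu$.
\end{lemma}

\begin{proof}
It suffices to estimate $\iint_{t<x}|K(x,t)|f(t)g(x)\,dt\,dx$ for strictly positive $f,g$ with $\|f\|_p=\|g\|_{p'}=1$. Introduce the variables
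$$
\sigma=F(t)=\int_0^tf^p,\qquad\tau=G(x)=\int_0^xg^{p'} .
$$
The maps $F,G:\RP\to(0,1)$ are increasing homeomorphisms, and both they and their inverses preserve null sets. The integral becomes $\iint_{t<x}\widetilde K\,d\sigma\,d\tau$, where $\widetilde K=|K|f^{1-p}g^{1-p'}$. The maps
$$
\beta\mapsto\widetilde\beta=(\beta f^{1-p})\circ F^{-1},\qquad
\alpha\mapsto\widetilde\alpha=(\alpha g^{1-p'})\circ G^{-1}
$$
preserve the $L_{p'}$ norm and the $L_p$ norm respectively.

Cut the unit square into the segments $\sigma/p+\tau/p'=c$, $0<c<1$. Then $d\sigma\,d\tau=p'\,d\sigma\,dc$. For each $c$ there is a unique $r$ with $F(r)/p+G(r)/p'=c$. At a point of the segment, $\sigma<F(r)$ implies $t<r<x$, while $\sigma\ge F(r)$ implies $t\ge r\ge x$. So the part of the segment on which $t<x$ lies in the block belonging to $r$. There $\widetilde K\le\sum_k|\widetilde\alpha_k(\tau)\widetilde\beta_k(\sigma)|$ for a.e.\ $\sigma$. Since $|d\tau/d\sigma|=p'/p$, H\"older's inequality shows that the integral of $\widetilde K\,d\sigma$ over this part is at most $(p/p')^{1/p}\nu$. The whole integral is therefore at most $p'(p/p')^{1/p}\nu=p^{1/p}p'^{1/p'}\nu$.
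\end{proof}

For $q<p$ a different argument is needed. The order of the kernel enters it only through the following lemma.

\begin{lemma}\label{L3}
Let $0<q\le1$, $0<\kappa<1$ and $\Lambda\subset{\bf Z}$. For $i,j\in\Lambda$ let $m_{ij}(x)=w_i(x)\cdot\lambda_j$, where $w_i$ is a $\CC^N$-valued function on a set $X_i$ and $\lambda_j\in\CC^N$. If $\int_{X_i}|m_{ij}|^q\le H\kappa^{|i-j|}$ for all $i,j\in\Lambda$, then
$$
\sum_{i\in\Lambda}\int_{X_i}|m_{ii}|^q\le2(1-\kappa)^{-3}HN .
$$
\end{lemma}

\begin{proof}
Let $H=1$, $\theta_i=\int_{X_i}|m_{ii}|^q$ and $\eps_L=2\kappa^L/(1-\kappa)$. Fix $L\ge1$, and let $\Lambda'$ be a finite set of indices, congruent modulo $L$, with $\theta_i>\eps_L$. For $i\in\Lambda'$ we have
$$
\int_{X_i}\sum_{j\in\Lambda',\,j\ne i}|m_{ij}|^q\le\eps_L<\theta_i .
$$
Hence at some point $x_i\in X_i$ the integrand is less than $|m_{ii}(x_i)|^q$. As $q\le1$, the matrix $(m_{ij}(x_i))_{i,j\in\Lambda'}$ is strictly diagonally dominant, and so invertible. Its rank is at most $N$, whence $\#\Lambda'\le N$. Thus at most $NL$ indices have $\theta_i>\eps_L$. Since all $\theta_i\le\eps_0$, we get $\sum\theta_i\le\sum_{L\ge1}NL\eps_{L-1}=2(1-\kappa)^{-3}N$.
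\end{proof}

The next lemma is the main step in the proof of Theorem \ref{T1}.

\begin{lemma}\label{L4}
Let $p=\infty$ and $0<q\le1$, so that $s=q$. Then
$$
\|T\|^q\le C_qN\cB^q,\qquad\int_0^\infty\Big(\int_0^x|K(x,t)|\,dt\Big)^qdx\le C_qN^2\cB^q .
$$
\end{lemma}

\begin{proof}
If $\cB=0$, then $K=0$ a.e.\ in the triangle $t<x$. So we may assume that $\cB=1$. Write $\omega(J,I)=\|T_{J,I}\|^q$.

\emph{Step 1: a new scale on $\RP$.} Let $W(x)$ be the supremum of $\sum_j\omega(J_j,I_j)$ over finite families of pairs of adjacent intervals $I_j<J_j$ whose unions $I_j\cup J_j$ are disjoint subsets of $(0,x)$. Any such family extends to a chain, so $W\le1$. Clearly $W$ is nondecreasing, and
$$
\omega\big((r,z),(x,r)\big)\le W(z)-W(x),\qquad x<r<z .
$$
The function $\phi(x)=W(x)+x/(1+x)$ is strictly increasing, possibly discontinuous, and takes values in $(0,2)$. For an interval $I\subset{\bf R}$ let $I^*=\phi^{-1}(I)$. This is an interval, possibly a point or empty. We have
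\begin{equation}\label{diam}
\omega(J^*,I^*)\le\operatorname{diam}(I\cup J),\qquad I<J .
\end{equation}
Indeed, for compact subintervals of $I^*$ and $J^*$ this bound follows from the preceding inequality, and one passes to the limit by dominated convergence in $t$ and Fatou's lemma in $x$.

\emph{Step 2: Whitney decomposition.} Dyadic intervals are taken half-open. Given $0<\sigma<\tau$, take the largest $\ell$ for which the dyadic intervals $I\ni\sigma$ and $J\ni\tau$ of length $\ell$ are neither equal nor adjacent. Then $J=I+d\ell$ with $d=2$ or $3$. The rectangles obtained in this way are disjoint and cover $\{0<\sigma<\tau\}$, so the corresponding sets $I^*\times J^*$ partition $\{t<x\}$. As $q\le1$,
$$
\|T\|^q\le\sum\omega(J^*,I^*),\qquad
\int_0^\infty\Big(\int_0^x|K|\,dt\Big)^qdx\le N\sum\omega(J^*,I^*),
$$
where the second inequality uses \eqref{mixed}.

Fix $d\in\{2,3\}$. For a dyadic interval $G$ put
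$$
G_-=(G-|G|)^*,\qquad G_+=(G+(d-1)|G|)^* .
$$
It suffices to prove that $\Sigma=\sum_G\omega(G_+,G_-)\le C_qN$. Only intervals $G\subset(0,2)$ contribute to $\Sigma$. Choose $f_G$ with $|f_G|\le\chi_{G_-}$ such that $h_G=Tf_G$ satisfies
\begin{equation}\label{hG}
\tfrac12\,\omega(G_+,G_-)\le\int_{G_+}|h_G|^q\le4|G| .
\end{equation}
The upper bound here holds by \eqref{diam}.

\emph{Step 3: interaction of different scales.} Let $k\ge1$, and let $G'$ run over the $2^k$ dyadic subintervals of $G$ of length $2^{-k}|G|$. The sets $G'_+$ are disjoint and lie in $(G\cup(G+|G|))^*$. By \eqref{diam},
\begin{equation}\label{down}
\sum_{G'}\int_{G'_+}|h_G|^q\le3|G| .
\end{equation}
The sets $G'_-$ are disjoint and lie in $((G-|G|)\cup G)^*$. So \eqref{diam} gives $\int_{G_+}|\sum_{G'}\pm h_{G'}|^q\le4|G|$ for every choice of signs. By the inequalities of H\"older and Khintchine,
\begin{equation}\label{up}
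2^{-k}\sum_{G'}\int_{G_+}|h_{G'}|^q\le2^{-kq/2}\int_{G_+}\Big(\sum_{G'}|h_{G'}|^2\Big)^{q/2}\le C_q2^{-kq/2}|G| .
\end{equation}

\emph{Step 4: the scales at one point.} For $y\in{\bf R}$ and $i\in{\bf Z}$ let $G_i$ be the dyadic interval of length $2^{-i}$ containing $y$. On $X_i=(G_i)_+$ define
$$
m_{ij}=2^{i/q}\,2^{(j-i)/4}\,h_{G_j},\qquad\text{and put}\quad\mu_{ij}(y)=\int_{X_i}|m_{ij}|^q .
$$
We have $\phi>y$ on every $X_i$ and $\phi<y$ on every $(G_j)_-$. Hence for a.e.\ $x\in X_i$ the value $h_{G_j}(x)$ is the value at $a(x)$ of the linear functional $c\mapsto\int(c\cdot b)f_{G_j}\,dt$. Extend this functional to $\CC^N$ from the subspace on which the integral converges. We see that, after null sets are removed from the $X_i$, the functions $m_{ij}$ have the form required in Lemma \ref{L3}.

By \eqref{hG}, $\mu_{ii}\le4$. Let $G$ be dyadic of length $2^{-i}$, and let $j=i+k>i$. By \eqref{up} the mean of $\mu_{ij}$ over $G$ is at most $C_q2^{-kq/4}$. By \eqref{down} the mean of $\mu_{ji}$ over $G$ is at most $3\cdot2^{-kq/4}$. Put $\kappa=2^{-q/8}$. Then there is $H\ge4$, depending only on $q$, such that
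$$
R_i(y)=\sum_{j>i}\kappa^{-(j-i)}\big(\mu_{ij}(y)+\mu_{ji}(y)\big)
$$
has mean at most $H/2$ over every such $G$.

Let $\Lambda(y)=\{i:R_i(y)\le H\}$. For $i,j\in\Lambda(y)$ we have $\mu_{ij}(y)\le H\kappa^{|i-j|}$, and Lemma \ref{L3} yields $\sum_{i\in\Lambda(y)}\mu_{ii}(y)\le C_qN$. On the other hand, by Chebyshev's inequality, $i\in\Lambda(y)$ on at least half of each $G$ of length $2^{-i}$. On such a $G$ the function $\mu_{ii}$ is the constant $|G|^{-1}\int_{G_+}|h_G|^q$. Therefore
$$
\Sigma\le2\sum_{G\subset(0,2)}\int_{G_+}|h_G|^q\le4\int_0^2\sum_{i\in\Lambda(y)}\mu_{ii}(y)\,dy\le C_qN .
\eqno\qedhere
$$
\end{proof}

The following lemma allows polynomial kernels to imitate dyadic averages.

\begin{lemma}\label{L5}
Let $n\ge0$ and $\eps>0$. There are points $0<z_0<\dots<z_{2^n-1}$ and polynomials $P_{i,m}$ of degree at most $m$ $(0\le i<2^n$, $0\le m\le n)$ such that for all $j\le i$
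$$
|P_{i,m}(z_j)-1|<\eps\ \text{ if }\ \lfloor2^{m-n}j\rfloor=\lfloor2^{m-n}i\rfloor,\qquad|P_{i,m}(z_j)|<\eps\ \text{ otherwise}.
$$
\end{lemma}

\begin{proof}
For $m=0$ take $P_{i,0}=1$; this also settles $n=0$. Given the points and polynomials for $n-1$, take the new points $\eta'z_j$ and $1+\eta z_j$. For $m\ge1$ assign to the point $\eta'z_i$ the polynomial $P_{i,m-1}(t/\eta')$, and to the point $1+\eta z_i$ the polynomial $t\,P_{i,m-1}((t-1)/\eta)$. All the inequalities hold if first $\eta$ and then $\eta'$ is chosen small enough.
\end{proof}

The last lemma supplies test functions for Theorem \ref{T3}. It is a localized form of the construction in \cite[Lemma 3.6]{R1} and \cite[Lemma 3.3]{R2}, proved without orthogonal or extremal polynomials. We set $U_0(0)=0$.

\begin{lemma}\label{L6}
Assume \eqref{dbl}. Then $U_k(2r)\le(1+D)U_k(r)$ for $k\le n-1$. Moreover, there are $L>1$ and $c>0$, depending only on $n$ and $D$, with the following property. If $0\le\rho<r<\infty$ and $LU_0(\rho)\le U_0(r)$, then some $g$ supported in $(\rho,r)$ satisfies
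$$
\|ug\|_p\le1,\qquad\int g\,dt=cU_0(r),\qquad\int t^kg\,dt=0\quad(k=1,\dots,n).
$$
\end{lemma}

\begin{proof}
The first claim follows from
$$
U_k(2r)\le U_k(r)+r^{k-n+1}U_{n-1}(2r),\qquad r^{k-n+1}U_{n-1}(r)\le U_k(r).
$$
Write $[h]_r=\|h/u\|_{L_{p'}(0,r)}$. We show that every polynomial $P=\sum_{k\le n}c_kt^k$ satisfies
\begin{equation}\label{nondeg}
\sum_k|c_k|U_k(r)\le C_0[P]_r,\qquad C_0=C_0(n,D).
\end{equation}
We may assume that $P$ is monic of degree $d\ge1$. Let $\rho_1\le\dots\le\rho_d$ be the moduli of its roots, and put
$$
M(t)=\prod_{i\le d}\max(t,\rho_i),\qquad M_-(t)=\rho_d\prod_{i<d}\max(t,\rho_i).
$$
Then $|c_k|t^k\le2^nM(t)$ for all $t>0$, and $M\le2^n|P|$ outside the intervals $[\rho_i/2,2\rho_i]$. The function $M_-$ is a maximum of $d$ monomials of degree at most $n-1$, so $[M_-]_{2r}\le n(1+D)[M_-]_r$ for all $r$. Also $M_-\le M\le2M_-$ on $(0,2\rho_d)$. With $e_0=0$ and $e_i=\min(r,2\rho_i)$ we obtain
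$$
[M]_{e_i}\le C[M]_{\min(r,\rho_i/2)}\le C\big([M]_{e_{i-1}}+2^n[P]_r\big),\qquad i=1,\dots,d,
$$
where $C=2n^2(1+D)^2$. Finally $[M]_r\le[M]_{e_d}+2^n[P]_r$. This proves \eqref{nondeg}.

Take $L=1+2C_0$. Then
$$
U_k(\rho)\le\rho^kU_0(\rho)\le\frac{\rho^k\,(U_0(r)-U_0(\rho))}{2C_0}\le\frac{U_k(r)}{2C_0},
$$
and \eqref{nondeg} gives $\|P/u\|_{L_{p'}(\rho,r)}\ge|c_0|U_0(r)/(2C_0)$. The left side is a norm on the coefficients of $P$. It is the support function of the convex balanced set of moment vectors $(\int t^kg)_{k=0}^n$, where $g$ is supported in $(\rho,r)$ and $\|ug\|_p\le1$. So this set is a neighbourhood of zero, and its closure contains $(U_0(r)/(2C_0),0,\dots,0)$. The set itself therefore contains half of this vector, and we may take $c=1/(4C_0)$.
\end{proof}

\section{Proofs of results from Section 1}

\begin{proof}[Proof of Theorem \ref{T1}]
The inequalities between $\cB$ and $\cS$ follow from \eqref{mixed}.

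\emph{Lower bound.} This part does not use degeneracy. For $p\le q$ it is obvious. Let $q<p$. Take a chain, functions $f_j$ supported in $\Delta_j$ with $\|f_j\|_p\le1$, and numbers $\gamma_j\ge0$ with $\|\gamma\|_{\ell_p}=1$. We use the inequality
$$
\tfrac12\big(|z+w|^q+|z-w|^q\big)\ge2^{\bq-1}|z|^q .
$$
Average $\|T\sum\pm\gamma_jf_j\|_q^q$ over all signs, and on $\Delta_{j+1}$ average first over the $j$th sign. This gives
$$
\|T\|^q\ge2^{\bq-1}\sum_j\gamma_j^q\|Tf_j\|_{L_q(\Delta_{j+1})}^q .
$$
Taking the supremum over $f_j$ and $\gamma$, we get $\|T\|\ge2^{1-1/\bq}\cB$.

\emph{Upper bound.} Let $\|f\|_p\le1$. If $q\ge1$, take any $g$ with $\|g\|_{q'}\le1$ and put $K'(x,t)=g(x)K(x,t)f(t)$. If $q<1$, put $K'(x,t)=K(x,t)f(t)$. The kernel $K'$ is degenerate of order $N$, and we regard the corresponding operator $T'$ as acting from $L_\infty$ to $L_\bq$. Then
$$
\|T'_{J,I}\|\le\|g\|_{L_{q'}(J)}\,\|T_{J,I}\|\,\|f\|_{L_p(I)},
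$$
with the first factor omitted if $q<1$. For $q\ge1$ we have $1/q'+1/s+1/p\ge1$, and for $q<1$ we have $1/s+1/p=1/q$. So H\"older's inequality for sums shows that the quantity $\cB$ for $T'$ does not exceed that for $T$. By Lemma \ref{L4}, $\|T'1\|_\bq\le C_\bq N^{1/\bq}\cB$. Since $T'1$ equals $g\,Tf$ or $Tf$ respectively, \eqref{est} follows. The second inequality of Lemma \ref{L4}, applied to $K'$, proves the assertion about $|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $1<p<\infty$. The upper bound follows from Lemmas \ref{L1} and \ref{L2} with $\nu=N\cB$. For $p=2$ one may instead take as the $\beta_k$ the orthonormal basis given by the Schmidt expansion of the block, which proves Remark \ref{R1}.

For the lower bound let $K(x,t)=\sum_{k=1}^N\lambda_ke^{-\lambda_k(x-t)}$ with $\lambda_k=L^k$. Testing on $\chi_{(0,R)}$ with $R\to\infty$ gives $\|T\|\ge N$. In the variables $y=x-r$, $z=r-t$, each block $T_{(r,\infty),(0,r)}$ is a restriction of the operator on $L_p(\RP)$ with kernel
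$$
\sum_k\big(\lambda_k^{1/p}e^{-\lambda_ky}\big)\big(\lambda_k^{1/p'}e^{-\lambda_kz}\big).
$$
The two factors have norms $p^{-1/p}$ in $L_p$ and $p'^{-1/p'}$ in $L_{p'}$. Cutting both off to the interval $(L^{-k-1/2},L^{-k+1/2})$ changes them by $o(1)$ in norm as $L\to\infty$. These intervals are disjoint, so the resulting operator is block diagonal. Hence $\cB\le p^{-1/p}p'^{-1/p'}+o(1)$, as required.

For $p=q=1$ we have $\|T\|=\operatorname{ess\,sup}_t\int_t^\infty|K|\,dx$, and the same formula applies to the blocks. Letting $r$ run over the rationals we get $\|T\|=\cB$. The case $p=q=\infty$ is symmetric.

(iii) This is the argument of \cite{CK}. Let $\|f\|_p=1$ and $F(x)=\int_0^x|f|^p$. Pairs $t<x$ with $F(t)=F(x)$ do not contribute to $Tf$. For any other pair, $F(t)$ and $F(x)$ lie in the left and right halves of a unique dyadic subinterval of $[0,1]$ (we attach the point $1$ to the rightmost intervals). The halves of length $2^{-m}$ give fewer than $2^m$ pieces of $Tf$. These have disjoint supports and norms at most $2^{-m/p}\cB$. Thus $\|Tf\|_q\le\cB\sum_{m\ge1}2^{m/q-m/p}$. The lower bound is trivial.

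(ii) The upper bound is in Theorem \ref{T1}. To prove the lower bound and the last assertion of the theorem, let $q<p$ or $1<p=q<\infty$. We construct a polynomial kernel of degree at most $n=N-1$ with $\|T\|\ge c_{p,q}N^{1/\bq}\cB>0$.

We begin with a model. Let $I_m(x)$ be the dyadic interval of length $2^{-m}$ containing $x$, and let $T_0$ be the Volterra operator on $(0,1)$ with kernel
$$
K_0(x,t)=\sum_{m=0}^n2^m\rho_m(x)\chi_{I_m(x)}(t).
$$
Here $\rho_m=1$ if $q\ge1$. If $q<1$, then $\rho_m=N^{1/q}$ where the fractional part $\{x/\eta\}$ lies in $[m/N,(m+1)/N)$, and $\rho_m=0$ elsewhere; the number $\eta\le N^{-1/q}2^{-n}$ will be small. We have $T_01=\sum_m\rho_m(x)\{2^mx\}$. For $q\ge1$ the integral of this function is $N/2$. For $q<1$ the integral of its $q$th power tends to $N/(q+1)$ as $\eta\to0$. So we may assume that $\|T_0\|\ge(N/2)^{1/\bq}$.

Next, $\cB(T_0)\le C(p,q)$. For $p=q$ this follows from $K_0\le2/(x-t)$ and Hilbert's inequality. Let $q<p$, and let $I<J$ be adjacent subintervals of $(0,1)$ of total length $\ell$, with common endpoint $r$. We claim that
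\begin{equation}\label{model}
\|(T_0)_{J,I}\|\le C(p,q)\,\ell^{1/s}.
\end{equation}
If $q<1$ and $\ell<\eta$, the left side is at most $N^{1/q}2^n\ell^{1+1/s}\le\ell^{1/s}$. Otherwise put $e=\min(\ell,2^{-m})$. The $m$th term of the block is supported in $(r,r+e)\times(r-e,r)$, and $\|\rho_m\|_{L_q(r,r+e)}\le(2e)^{1/q}$. So its norm is at most
$$
2^{1/q}2^me^{1+1/s}=2^{1/q}\ell^{1/s}\min\big(2^m\ell,\,(2^m\ell)^{-1/s}\big).
$$
Summing the $\bq$th powers over $m$ gives \eqref{model}. Along a chain the lengths $\ell$ add up to at most $2$, so $\cB(T_0)\le C(p,q)$.

Finally we approximate $K_0$. The inequalities of Lemma \ref{L5} remain valid on disjoint intervals $Z_j=(z_j,z_j+\delta)$ if $\delta$ is small. Let $Z=\bigcup Z_j$, and let $\psi$ map each $Z_j$ onto $(j2^{-n},(j+1)2^{-n})$ by an increasing affine map. Define
$$
A(x,t)=\sum_{m=0}^n2^m\rho_m(\psi(x))P_{i,m}(t)\quad(x\in Z_i),\qquad A(x,t)=0\quad(x\notin Z).
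$$
Take $v=1$, and take $u=1$ on $Z$ and $u=R$ off $Z$. The part of $T$ coming from $t\notin Z$ tends to zero in norm as $R\to\infty$. Transfer the remaining part to $(0,1)$ by $\psi$. This multiplies its norm and its $\cB$ by the same constant, and produces a kernel that differs from $K_0$ by at most $2^NN^{1/\bq}\eps$. Both $\|\cdot\|^\bq$ and $\cB^\bq$ are subadditive, and $\cB\le2^{1/\bq-1}\|\cdot\|$ for every kernel. Hence for small $\eps$ and then large $R$ the ratio $\|T\|/\cB$ is arbitrarily close to $\|T_0\|/\cB(T_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Sufficiency in} (a). Let $L,c$ be as in Lemma \ref{L6}, and put $L'=(1+D)L$. Fix $\eps>0$ and set $r_{-1}=0$, $r_0=\eps$. Let $r_{j+1}$ be the first of the numbers $2r_j,4r_j,\dots$ with $U_0(r_{j+1})\ge LU_0(r_j)$. If there is none, put $r_{j+1}=\infty$ and stop. In either case $U_0(r_{j+1})\le L'U_0(r_j)$. For $r_j<\infty$ let $g_j$ be the function of Lemma \ref{L6} for the interval $\Delta_j=(r_{j-1},r_j)$.

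Given $f\in L_{p,u}$, put $\gamma_j=\|uf\|_{L_p(\Delta_j)}$ and $\gamma_{-1}=0$. Define
$$
\gamma'_j=\gamma_{j-1}+\gamma_j+L'\gamma_{j+1},\qquad g^{(e)}=\sum_{j\equiv e\ (\mathrm{mod}\ 2)}\gamma'_jg_j\quad(e=0,1).
$$
Then $\|ug^{(e)}\|_p\le(2+L')\|uf\|_p$. Let $x\in\Delta_{i+1}$ with $i\ge0$, and let $e\equiv i$. Since $g^{(e)}$ vanishes on $\Delta_{i+1}$,
$$
\cA g^{(e)}(x)=c\,a_0(x)\sum_{j\le i,\ j\equiv e}\gamma'_jU_0(r_j).
$$
On the other hand,
$$
\Big|\int_0^xf\,dt\Big|\le\sum_{j\le i+1}\gamma_jU_0(r_j)\le\sum_{j\le i,\ j\equiv e}\gamma'_jU_0(r_j).
$$
Thus $c\,|\cA_0f|\le|\cA g^{(0)}|+|\cA g^{(1)}|$ a.e.\ on $(\eps,\infty)$. Letting $\eps\to0$ we get $\|\cA_0\|\le C(n,D,q)\|\cA\|$.

For $n=1$ this completes the proof. For $n>1$, regard $\cA-\cA_0$ as an operator of degree $n-1$ acting on $tf(t)$, with the weight $u(t)/t$. This replaces $U_k$ by $U_{k+1}$, so \eqref{dbl} is preserved, and induction applies.

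\emph{Sufficiency in} (b). Let $\cA$ be bounded, and write $\chi=\chi_{(0,1)}$, $\chi'=1-\chi$. By H\"older's inequality $\chi\cA_k$ is bounded for $k<n$, and hence also for $k=n$. Testing $\cA$ on functions supported in $(0,1)$ with prescribed moments gives $a_kv\in L_q(1,\infty)$ for all $k$. Let $\tilde u=1$ on $(0,1)$ and $\tilde u=u$ elsewhere. The operators $\chi'\cA_k\chi$ are then bounded on both $L_{p,u}$ and $L_{p,\tilde u}$, so $\chi'\cA$ is bounded on $L_{p,\tilde u}$. The weight $\tilde u$ satisfies \eqref{dbl}. By (a), the remaining parts $\chi'\cA_k\chi'$ are bounded too.

\emph{Necessity.} Write $U=U_{n-1}$, and suppose that the relevant supremum is infinite. The ratio $U(2r)/U(r)$ is bounded on compact subsets of $\RP$. So there are points $r_j$, $j\ge1$, with disjoint intervals $(r_j,3r_j)$, such that
$$
U(2r_j)>m_j^{m_j}U(r_j),\qquad m_j=4^j .
$$
In case (b) we can have $r_j\to\infty$. Dividing $[r_j,2r_j]$ into $m_j$ equal parts, we find a division point $\rho_j<2r_j$ with $U(\rho_j+r_j/m_j)>m_jU(\rho_j)$. Near a point of continuity of $U$ choose an interval
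$$
E_j=(e_j,e_j')\subset(\rho_j+r_j/m_j,\ \rho_j+2r_j/m_j)\quad\text{with}\quad U(e_j')\le2U(e_j).
$$
The polynomial $P_j(t)=t^{n-1}(t-\rho_j)$ satisfies
$$
\|P_j/u\|_{L_{p'}(0,e_j')}\le\rho_jU(\rho_j)+\frac{2\rho_j}{m_j}U(e_j')\le\frac{5\rho_j}{m_j}U(e_j).
$$
Define $A$ by $v(x)A(x,t)=\sum_j\lambda_j\chi_{E_j}(x)P_j(t)$, where $\lambda_j|E_j|^{1/q}\rho_jU(e_j)=2^j$. The $j$th term gives an operator of norm at most $5\cdot2^{-j}$, so $\cA$ is bounded. But testing on functions supported in $(0,e_j)$ shows that $\|\cA_{n-1}\|\ge2^j$ for every $j$. In case (b) the functions $a_kv$ are bounded on bounded sets, so this operator is admissible.
\end{proof}

\section{Proofs of results from Section 2}

\begin{proof}[Proof of Theorem \ref{T4}]
Condition (a) is necessary because $x^k\in W^l_{p,u}$ for $k<l$. Assume it from now on. Then $(\varphi f)^{(m-1)}$ is absolutely continuous on every $[0,r]$ for all $f\in W^l_{p,u}$. Subtracting the Taylor polynomial at $0$, we need only consider the functions
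$$
f(x)=\frac1{(l-1)!}\int_0^x(x-t)^{l-1}h(t)\,dt,\qquad h\in L_{p,u}.
$$
As in \cite[Lemma 2.1]{R1}, Leibniz's rule gives
$$
(\varphi f)^{(m)}=\delta_{ml}\,\varphi h+\frac1{(l-1)!}\,\cA h,
$$
where $\cA$ has the kernel in (b), which is degenerate of order $l$. By the closed graph theorem, $\varphi$ is a multiplier if and only if the right side is a bounded operator from $L_{p,u}$ to $L_{q,v}$.

Suppose that it is bounded and that $m=l$. Replace $h(t)$ by $h(t)e^{i\lambda t}$ and let $\lambda\to\infty$. The integral term tends to zero a.e.\ by the Riemann--Lebesgue lemma. By Fatou's lemma, multiplication by $\varphi$ is bounded from $L_{p,u}$ to $L_{q,v}$, and this property is equivalent to (c). So in all cases $\varphi$ is a multiplier exactly when (c) holds and $\cA$ is bounded. It remains to apply Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Assertion \ref{A1}]
Here $m=l$, $p=q$, and
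$$
K(x,t)=e^{-(x-t)}\sum_{j=1}^lc_j\varphi^{(j)}(x)(x-t)^{j-1},\qquad c_j>0 .
$$
Put $\Phi=\sum_{j=1}^l|\varphi^{(j)}|$. For all $x>r>0$,
$$
\|K(x,\cdot)\|_{L_{p'}(0,r)}\le Ce^{-(x-r)/2}\Phi(x).
$$
For $r\ge1$ and $r<x<r+1$, the equivalence of norms on polynomials of degree less than $l$ gives
$$
\|K(x,\cdot)\|_{L_{p'}(r-1,r)}\ge c\,\Phi(x).
$$
Let $\varphi$ be a multiplier. Condition (c) of Theorem \ref{T4} says that $\varphi\in L_\infty$. Condition (a) bounds $\|\Phi\|_{L_p(r,r+1)}$ for $r\le1$, and (b) with the second estimate bounds it for $r\ge1$. This proves \eqref{uloc}. Conversely, \eqref{uloc} implies $\varphi\in L_\infty$, which is (c). It implies (a) because of the factor $e^{-x}$, and (b) by the first estimate.
\end{proof}

\end{document}
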